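# Thermal splitting of the Bose polaron at unitarity: an exact result

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity strongly coupled to a Bose–Einstein condensate was predicted to split into two quasiparticles at nonzero temperature. That prediction has since been attributed to a truncation of the theory. We prove that the splitting does occur near a narrow Feshbach resonance, and we find the condition for it. In a wide temperature window we obtain the asymptotically exact line shape of the attractive polaron, across the resonance and for any finite mass ratio, in an ideal or Bogoliubov bath. The polaron splits when its *effective* mass matches the boson mass. Every impurity lighter than the bosons has one scattering length at which this happens. For the mass ratio $1/\sqrt2$ it happens at unitarity, where a polaron of residue $1/2$ in an ideal gas divides into two sharp lines of weight $1/4$. At any fixed mismatch, including equal bare masses at unitarity, the line remains single.

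---

Bose polarons have been observed in ultracold gases at strong coupling [1,2] and at temperatures approaching the condensation temperature $T_c$ [3]. Guenther, Massignan, Lewenstein and Bruun [4] studied their temperature dependence with an extended ladder approximation. They found that the attractive polaron splits into two branches for $0<T<T_c$, which emerge with equal weights and a separation proportional to $T^{3/4}$.

Field, Levinsen and Parish [5] then showed that a variational ansatz gains one more branch for every thermal hole it retains, whatever the impurity mass. They argued that the exact spectrum is a single peak of width proportional to $T^{3/4}$. Other approaches are variational [6], perturbative [7], or exact but restricted to an immobile impurity [8]. A thermal doublet had appeared earlier in a different setting. Oktel and Levitov [9] obtained one in the random-phase approximation for weakly interacting atoms of equal mass, and traced it to collisions that exchange momenta. To our knowledge, no controlled calculation has shown a splitting at strong coupling.

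Here we give such a calculation, with no truncation in the number of particles or holes. We use the two-channel Hamiltonian of Ref. [5], and the small parameter is the width of the resonance. The scattering length may be infinite, and the polaron is strongly dressed. We find that the exchange mechanism of Ref. [9] operates on the dressed particle. Its resonance condition therefore involves the effective mass, which can be tuned through the scattering length.

***System.–*** An impurity of mass $m$ is immersed in bosons of mass $m_B$, density $n$ and condensate density $n_0$. We set $\hbar=k_B=1$ and write $\alpha=m/m_B$, $M=m+m_B$, $m_r=mm_B/M$, $k_n=(6\pi^2n)^{1/3}$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

The bath excitations have energy $E_k=\sqrt{\epsilon_k(\epsilon_k+2\mu)}$, with $\epsilon_k=k^2/2m_B$ and $\mu\ge0$. The boson operators are $b_{\mathbf k}=u_k\beta_{\mathbf k}-v_k\beta^\dagger_{-\mathbf k}$, with $u_k^2=1+v_k^2=[1+(\epsilon_k+\mu)/E_k]/2$. The ideal gas is the case $\mu=0$.

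The impurity is either a free atom $|c\rangle$ or part of a closed-channel molecule $|d\rangle$. With $\sigma_+=\sigma_-^\dagger=|d\rangle\langle c|$ and $H_B=\int_{\mathbf k}E_k\beta_{\mathbf k}^\dagger\beta_{\mathbf k}$,

$$
H=H_B+h_\Lambda(\hat{\mathbf p})+g\Big[\sigma_+\!\int_{k\le\Lambda}e^{i\mathbf k\cdot\hat{\mathbf r}}b_{\mathbf k}+\text{h.c.}\Big],\qquad
h(\mathbf p)=\begin{pmatrix}p^2/2m&\Omega\\ \Omega&p^2/2M+\nu\end{pmatrix}. \tag{1}
$$

Here $\Omega=g\sqrt{n_0}$, and $h_\Lambda$ is $h$ with $\nu$ replaced by the bare detuning $\nu_\Lambda=\nu+g^2\int_{k\le\Lambda}2m_r/k^2$. The range parameter is $R^*=\pi/(m_rg)^2$ and the scattering length is $a=-1/(2m_rR^*\nu)$. Unitarity means $\nu=0$, and a narrow resonance means $k_nR^*\gg1$.

The lower eigenvalue $\omega_p$ of $h(\mathbf p)$ is the mean-field attractive polaron [10]. Its energy, residue and effective mass are

$$
\omega_0=\frac{\nu-\sqrt{\nu^2+4\Omega^2}}2,\qquad Z=\frac{\Omega^2}{\Omega^2+\omega_0^2},\qquad \frac1{m^*}=\frac Zm+\frac{1-Z}M. \tag{2}
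$$

We put $\xi_{\mathbf p}=\omega_p-\omega_0$. The eigenvectors of $h(0)$ are

$$|-\rangle=\sqrt Z|c\rangle-\sqrt{1-Z}|d\rangle,\qquad |+\rangle=\sqrt{1-Z}|c\rangle+\sqrt Z|d\rangle .$$

We denote by $E_{\rm gs}$ the *exact* zero-momentum ground-state energy of (1) at $\mu=0$, for the given $n_0$.

The injection spectrum is $A=-2\,\mathrm{Im}\,G$, where

$$
G(\mathbf p,\omega)=-i\int_0^\infty\! dt\,e^{i\omega t}\,\big\langle e^{iH_Bt}\langle c,\mathbf p|e^{-iHt}|c,\mathbf p\rangle\big\rangle_T \tag{3}
$$

and the average is over the thermal state of the bath.

***Thermal-hole analysis.–*** We use the standard doubling of the bath modes [11],

$$\beta_{\mathbf k}\to\sqrt{1+f_k}\,\gamma_{\mathbf k}+\sqrt{f_k}\,\tilde\gamma_{\mathbf k}^\dagger,\qquad f_k=1/(e^{E_k/T}-1).$$

The thermal state becomes the vacuum $|0\rangle$ of particles $\gamma$ and holes $\tilde\gamma$. Let $\mathbf P_f$ and $\tilde{\mathbf P}_f$ be the sums of the particle and hole momentum labels. Momentum conservation then gives exactly $G(\mathbf p,\omega)=\langle c,0|(\omega-L)^{-1}|c,0\rangle$, with

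$$
\begin{aligned}
L&=h_\Lambda(\mathbf p-\mathbf P_f+\tilde{\mathbf P}_f)+\int_{\mathbf k}E_k(\gamma^\dagger_{\mathbf k}\gamma_{\mathbf k}-\tilde\gamma^\dagger_{\mathbf k}\tilde\gamma_{\mathbf k})+g(\sigma_+B+\sigma_-B^\dagger),\\
B&=\int_{k\le\Lambda}\Big[u_k\big(\sqrt{1+f_k}\,\gamma_{\mathbf k}+\sqrt{f_k}\,\tilde\gamma^\dagger_{\mathbf k}\big)-v_k\big(\sqrt{1+f_k}\,\gamma^\dagger_{\mathbf k}+\sqrt{f_k}\,\tilde\gamma_{\mathbf k}\big)\Big].
\end{aligned}\tag{4}
$$

The coupling is linear in the fields and its form factors are square integrable. The Dyson series therefore converges at all times and defines $L$ as a self-adjoint operator in the thermodynamic limit.

Let $f_k^0=1/(e^{\epsilon_k/T}-1)$, $n_{\rm ex}=\int_{\mathbf k}f_k^0$ and $\rho_k=f_k^0/n_{\rm ex}$. For $\mu\ll T$ the polaron couples to the one-hole states with total strength

$$
\Delta=g\sqrt{Z(1-Z)\,n_{\rm ex}}=Z|\omega_0|\sqrt{n_{\rm ex}/n_0}. \tag{5}
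$$

A polaron initially at rest that takes over the momentum $\mathbf q$ of a thermal boson changes the energy by about $q^2/2m^*-\epsilon_q$. This vanishes for *every* $\mathbf q$ when $m^*=m_B$. With two holes, the change is then $\mathbf q\cdot\mathbf q'/m_B$, which is of order $T$. This suggests that for $\Delta\ll T$ the first hole matters and further holes do not. The following theorem, proved in the Supplemental Material, makes this exact.

**Theorem.** *Let $\alpha$ and $\nu/\Omega$ range over compact subsets of $(0,\infty)$ and $\mathbb R$. Let $\Lambda^2\ge m_B\Omega$, and let $p^2/m_BT$ be bounded. Along any sequence of parameters for which*

$$
\frac T\Omega\to0,\qquad \frac\mu T\to0,\qquad \frac\Delta T\,\ln\frac{\Lambda}{\sqrt{m_BT}}\to0, \tag{6}
$$

*one has, for every fixed $z$ with $\mathrm{Im}\,z>0$,*

$$
\Delta\,G(\mathbf p,E_{\rm gs}+\xi_{\mathbf p}+\Delta z)-Z\Big[z-\int_{\mathbf q}\frac{\rho_q}{z-e_{\mathbf q}}\Big]^{-1}\to0,\qquad e_{\mathbf q}=\frac{\xi_{\mathbf p+\mathbf q}-\xi_{\mathbf p}-E_q}{\Delta}. \tag{7}
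$$

Equation (7) gives the spectrum at any resolution that is a fixed fraction of $\Delta$. The cutoff enters the hypotheses only logarithmically, so it may grow as any power of $k_nR^*$. Up to this logarithm, the temperature window is

$$
(k_nR^*)^{-2}\ll T/T_c\ll(k_nR^*)^{-1/2}. \tag{8}
$$

Any fixed nonzero value of $k_na$ is covered, since it corresponds to $\nu/\Omega\to0$.

***Results.–*** By Eq. (2), the matching condition $m^*=m_B$ is equivalent to

$$
Z=\Big(\frac m{m_B}\Big)^2,\qquad\text{that is,}\qquad \frac1a=2\sqrt{\pi n_0R^*}\;\frac{1-2\alpha^2}{\alpha\sqrt{1-\alpha^2}}. \tag{9}
$$

It has exactly one solution for each $\alpha<1$, and none for $\alpha\ge1$. The solution is $1/a=0$ for $\alpha=1/\sqrt2$. As $\alpha\to1$ it moves to $a\to0^-$, the weak-coupling setting of Ref. [9].

Take $\mathbf p=0$, and suppose that in addition to (6)

$$
\frac{T^2}{\Omega\Delta}\to0,\qquad \frac\mu\Delta\to b,\qquad \Big(\frac{m_B}{m^*}-1\Big)\frac T\Delta\to s .
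$$

The first condition makes the $q^4$ term of $\xi_{\mathbf q}$ negligible. It amounts to $T/T_c\ll(k_nR^*)^{-4/5}$, which is compatible with (8). At fixed $\epsilon_q/T$ we then have $e_{\mathbf q}\to s\epsilon_q/T-b$, and dominated convergence applies to the integral in (7).

For $s=0$ the limit of $\Delta G$ is $Z(z+b)/(z^2+bz-1)$. The attractive polaron is therefore a doublet:

$$
\begin{gathered}
\frac{A(0,\omega)}{2\pi}\simeq\sum_\pm Z_\pm\,\delta(\omega-\omega_\pm),\\
\omega_\pm=E_{\rm gs}-\frac\mu2\pm\sqrt{\Delta^2+\frac{\mu^2}4},\qquad Z_\pm=\frac Z2\Big(1\pm\frac{\mu}{\sqrt{4\Delta^2+\mu^2}}\Big).
\end{gathered}\tag{10}
$$

The sign $\simeq$ means that, with $\omega-E_{\rm gs}$ measured in units of $\Delta$, the measures converge against continuous functions of compact support. In particular, both widths are $o(\Delta)$, and the two lines exhaust the residue $Z$. For an ideal gas at unitarity with $\alpha=1/\sqrt2$,

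$$
\omega_\pm=E_{\rm gs}\pm\tfrac12|\omega_0|\,(T/T_c)^{3/4},\qquad Z_\pm=\tfrac14 . \tag{11}
$$

This is the behavior predicted in Ref. [4]: two sharp lines with half the residue each, separating as $T^{3/4}$. Indeed, the extended scattering matrix of Ref. [4] has a polaron pole of residue $Z\omega_0^2/n_0$, and keeping only this pole in their self-energy reproduces the form of (7). The theorem shows that all other contributions either are absorbed into $E_{\rm gs}$ or vanish on the scale $\Delta$. Equation (10) also shows that repulsion between the bosons transfers weight to the upper line.

The splitting tolerates a mass mismatch of order $\Delta/T$. Take $b=0$ and $s>0$; the case $s<0$ is its mirror image. The bracket in (7) becomes

$$
z-\frac{2}{\sqrt\pi\,\zeta(3/2)}\int_0^\infty\frac{\sqrt x\,dx}{(e^x-1)(z-sx)} .
$$

It increases from $-\infty$ to $+\infty$ on $z<0$, so there is exactly one sharp line there. The remaining weight lies at $z>0$, with a density that vanishes as $\sqrt z$ at threshold and decays exponentially. One member of the doublet thus stays sharp, while the other becomes a separate broad peak.

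If instead $m^*/m_B$ tends to a limit different from $1$, then $|e_{\mathbf q}|\to\infty$ almost everywhere, and the limit in (7) is $Z/z$. There is then a single line with the full residue and width $o(\Delta)$. This applies to equal bare masses at unitarity, where $m^*=4m_B/3$. Even for matched masses, the line is single if $\mu\gg\Delta$ or if $p\sqrt{T/m_B}\gg\Delta$. The doublet should therefore be sought by injecting impurities at rest.

Within the window (8), the number of lines thus depends on the impurity mass. In neither the matched nor the mismatched case does the single peak of width $\propto T^{3/4}$ anticipated in Ref. [5] appear. There is no conflict with the limit $T\to0$ at fixed $R^*$, where $\Delta\gg T$ and the theorem does not apply.

At temperatures comparable to $T_c$ the doublet is absent for every mass.

**Proposition.** *Fix $\alpha$, $\Lambda/k_n$ and $0<T/T_c<1$, with $n_0=n-n_{\rm ex}$. Let $k_nR^*\to\infty$ with $\nu/\Omega$ bounded and $\mu/T\to0$. Then, for $\mathrm{Im}\,z>0$,*

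$$
\Omega\,G(0,\Omega z)-\langle c|\,[z-h(0)/\Omega]^{-1}|c\rangle\to0 .
$$

Here $\Delta$ is of order $\Omega$, so a splitting of size $\Delta$ would be resolved. At unitarity the single attractive line lies at $-g\sqrt{n[1-(T/T_c)^{3/2}]}$. It rises toward zero as $T$ approaches $T_c$, in contrast to the minimum found for a broad resonance in Ref. [4].

***Conclusions and outlook.–*** The thermal splitting of the strongly coupled Bose polaron is a property of the Hamiltonian (1), and it survives the inclusion of arbitrarily many holes. In the regime treated here it requires a matching of dispersions; a large population of gapless modes is not enough. At $m^*=m_B$, Eq. (10) gives its energies and weights. Equation (7) describes how it disappears with mass mismatch, impurity momentum and bath interactions.

The results are asymptotic, and we have not derived a rate of convergence. The bath is taken to be quadratic, and background scattering is omitted. The proof does not extend to a broad resonance at $k_n|a|\gtrsim1$, the case evaluated numerically in Ref. [4], because $\Delta/T$ is not small there. That case remains open.

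Equation (9) suggests an experimental test with a light impurity and a narrow resonance. For $^{87}$Rb in $^{133}$Cs the matching point would have $Z\approx0.43$, and for $^{40}$K in $^{87}$Rb it would have $Z\approx0.21$.

## Supplemental Material

In Secs. S1 and S2 we set $\Omega=m_B=1$. Constants $C$ depend only on the ranges of $\alpha$ and $\nu$, and in Sec. S2 also on $z$. They never depend on $\Lambda$.

### S1. The polaron with an infrared cutoff

Infrared cutoffs and pull-through estimates are standard tools for Nelson-type models [12]. We derive the bounds that we need.

On the Fock space of the modes $K<k\le\Lambda$, with number operator $N$ and free energy $H_f=\int\epsilon_k\gamma_{\mathbf k}^\dagger\gamma_{\mathbf k}$, define

$$
H_K(\mathbf P)=h_\Lambda(\mathbf P-\mathbf P_f)+H_f+g\int_{K<k\le\Lambda}(\sigma_+\gamma_{\mathbf k}+\sigma_-\gamma_{\mathbf k}^\dagger).
$$

Thus $E_{\rm gs}=\inf\operatorname{spec}H_0(0)$. For $K>0$ put

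$$\mathcal E(\mathbf P)=\inf\operatorname{spec}H_K(\mathbf P),\qquad \ell=1+\ln(\Lambda/K),\qquad \theta=g^2\ell/K,\qquad c_0=\tfrac14\min(1,\sqrt m).$$

**Lemma.** *If $K$ and $\theta$ are small enough, then for $P\le c_0K$ the operator $H_K(\mathbf P)$ has a nondegenerate normalized ground state $\psi_{\mathbf P}$, continuous in $\mathbf P$, with*

$$
\|N\psi_{\mathbf P}\|\le\frac{Cg}{\sqrt K},\qquad \big\|\psi_{\mathbf P}-|-,0\rangle\big\|\le C(\sqrt\theta+K^2),\qquad |\mathcal E(\mathbf P)-E_{\rm gs}-\xi_{\mathbf P}|\le Cg^2\ell K. \tag{S1}
$$

*Moreover, $|E_{\rm gs}-\omega_0|\le C\theta$.*

*Proof.* The function $\mathcal E(\mathbf P)-P^2/2m$ is an infimum of concave functions, so $\mathcal E$ is continuous. We have $|\mathbf P_f|\le2H_f/K$, and the interaction is bounded below by $-H_f/2$ minus a constant. Hence $\mathcal E\to\infty$ as $P\to\infty$, and $\mathcal E$ attains its minimum $\mathcal E_*$ at some $\mathbf P_*$. Call $\mathbf P$ *admissible* if $\mathcal E(\mathbf P)\le\mathcal E_*+\epsilon_K/4$.

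*Step 1: boson number.* Let $\mathbf P$ be admissible and write $\mathcal E=\mathcal E(\mathbf P)$. Let $\Pi$ be the spectral projection of $H_K(\mathbf P)$ onto $[\mathcal E,\mathcal E+\epsilon_K/4]$. For a unit vector $\psi=\Pi\psi$, put $r=(H_K(\mathbf P)-\mathcal E)\psi$. Then $r=\Pi r$ and $\|r\|\le\epsilon_K/4$.

Commuting $\gamma_{\mathbf k}$ through the Hamiltonian gives

$$
[H_K(\mathbf P-\mathbf k)+\epsilon_k-\mathcal E]\,\gamma_{\mathbf k}\psi=-g\sigma_-\psi+\gamma_{\mathbf k}r. \tag{S2}
$$

By admissibility, the bracket is at least $3\epsilon_k/4$. The norm $n_*=\|N^{1/2}\Pi\|$ is finite because $N\le H_f/\epsilon_K$. Taking the $L^2$ norm of $\gamma_{\mathbf k}\psi$ over $\mathbf k$ gives

$$n_*\le\tfrac43g\Big(\int_{k>K}\epsilon_k^{-2}\Big)^{1/2}+\tfrac13n_* ,$$

so $n_*\le Cg/\sqrt K$.

*Step 2: uniqueness.* Let $x$ and $y$ be the amplitudes of $|c,0\rangle$ and $|d,0\rangle$ in $\psi$. The $|c,0\rangle$ component of $r$ is $(P^2/2m-\mathcal E)x+y$.

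If $\Pi$ had rank at least two, we could choose $\psi$ with $x=0$. Then $|y|\le\epsilon_K/4$, so $1\le(\epsilon_K/4)^2+n_*^2$, which is false for small $K$ and $\theta$. Thus $\mathcal E$ is a simple isolated eigenvalue, and analytic perturbation theory in $\mathbf P$ applies.

For the eigenvector, $r=0$. Equation (S2) gives $\|\gamma_{\mathbf k}\psi\|\le4g/3\epsilon_k$. Commuting two annihilators through the Hamiltonian gives in the same way $\|\gamma_{\mathbf k}\gamma_{\mathbf k'}\psi\|\le16g^2/(9\epsilon_k\epsilon_{k'})$. Integrating the squares of these bounds proves the first inequality in (S1).

*Step 3: small momenta are admissible.* Let $\hat m=\mathrm{diag}(m,M)$. The Hellmann–Feynman theorem and Step 2 give

$$
\nabla\mathcal E=\mathbf P\langle\hat m^{-1}\rangle-\langle\mathbf P_f\hat m^{-1}\rangle,\qquad |\langle\mathbf P_f\hat m^{-1}\rangle|\le\frac1m\int_{\mathbf k}k\,\|\gamma_{\mathbf k}\psi\|^2\le Cg^2\ell. \tag{S3}
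$$

The point $\mathbf P_*$ is admissible and the gradient vanishes there. Hence $P_*\le Cg^2\ell=C\theta K\le c_0K$. Using $\psi_{\mathbf P_*}$ as a trial state gives

$$\mathcal E(\mathbf P)\le\mathcal E_*+|\mathbf P-\mathbf P_*|^2/2m .$$

For $P\le c_0K$ the last term is at most $\epsilon_K/4$, so all these momenta are admissible.

*Step 4: the vacuum component.* Let $P\le c_0K$, and let $x_{\mathbf k},y_{\mathbf k}$ be the one-boson amplitudes of the ground state. Three components of the eigenvalue equation are

$$
wx+y=0,\qquad \Big(\frac{P^2}{2M}+\nu_\Lambda-\mathcal E\Big)y+x+g\!\int x_{\mathbf k}=0,\qquad D_{\mathbf k}x_{\mathbf k}+y_{\mathbf k}+gy=0 .
$$

Here $w=P^2/2m-\mathcal E$ and $D_{\mathbf k}=k^2/2m_r-\mathbf P\cdot\mathbf k/m+w$, and integrals run over $K<k\le\Lambda$. The trial state $|c,0\rangle$ shows that $w\ge0$. Consequently $D_{\mathbf k}\ge\epsilon_k-P^2/2m\ge15\epsilon_k/16$.

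We eliminate $x_{\mathbf k}$ from the second equation. Since $|y_{\mathbf k}|\le4g/3\epsilon_k$, we have $|g\int y_{\mathbf k}/D_{\mathbf k}|\le Cg^2/K$. The ultraviolet divergence cancels:

$$
\Big|\nu_\Lambda-\nu-g^2\!\int\frac1{D_{\mathbf k}}\Big|\le Cg^2K+Cg^2\!\int\frac{w+Pk}{k^4}\le C\theta(1+w).
$$

The spinor $\chi=(x,y)$ therefore satisfies $\|(h(\mathbf P)-\mathcal E)\chi\|\le C\theta(1+|\mathcal E|)$. It also satisfies $\|\chi\|^2\ge1-C\theta$, by Step 1. So $\mathcal E$ is bounded and lies within $C\theta$ of an eigenvalue of $h(\mathbf P)$.

This eigenvalue is the lower one, because $\mathcal E\le K^2/32$ while the upper one exceeds a positive constant. The two eigenvalues differ by at least $2$. With a suitable phase, $\chi$ is thus within $C\theta$ of the lower eigenvector of $h(\mathbf P)$. That eigenvector is $|-\rangle+O(K^2)$, which proves the second inequality in (S1).

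*Step 5: the energy.* Since $\hat m$ commutes with $N$, Step 4 gives $\mathbf P\langle\hat m^{-1}\rangle=\nabla\omega_P+O(\theta K)$. Integrating (S3) yields

$$
\mathcal E(\mathbf P)-\mathcal E(0)=\xi_{\mathbf P}+O(g^2\ell K). \tag{S4}
$$

Leaving the modes $k\le K$ empty shows that $E_{\rm gs}\le\mathcal E(0)$. Completing the square in these modes gives

$$
\int_{k\le K}\big[\epsilon_k\gamma_{\mathbf k}^\dagger\gamma_{\mathbf k}+g(\sigma_+\gamma_{\mathbf k}+\sigma_-\gamma^\dagger_{\mathbf k})\big]\ge-g^2\!\int_{k\le K}\epsilon_k^{-1}.
$$

The rest of $H_0(0)$ is $H_K$ evaluated at minus the momentum of these modes, and is at least $\mathcal E_*$. Hence $E_{\rm gs}\ge\mathcal E_*-Cg^2K$.

Equation (S4) at $\mathbf P_*$, together with $\xi\ge0$, gives $\mathcal E_*\ge\mathcal E(0)-Cg^2\ell K$. This proves the third inequality in (S1). The last assertion follows from it and Step 4. ∎

### S2. Proof of the theorem

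It suffices to treat subsequences along which $m$, $\nu$ and $\mathbf p/\sqrt T$ converge. Put $\lambda=\Delta/T$, which is of order $gT^{-1/4}$. Choose $K=\kappa\sqrt T$ and $Q=c_0K/2$, with $\kappa$ fixed and large enough that $p\le Q$. The symbol $o(1)$ refers to the limit (6) at fixed $\kappa$. In that limit

$$
K\to0,\qquad g/\sqrt K=O(\lambda),\qquad\theta=O(\lambda^2\ell)\to0,\qquad g^2\ell K=O(\Delta\lambda\ell)=o(\Delta).
$$

The lemma therefore applies, and its energy error is $o(\Delta)$. Define

$$E=E_{\rm gs}+\xi_{\mathbf p},\qquad X=(L-E)/\Delta,\qquad R=(z-X)^{-1}.$$

Then $\|R\|\le1/\mathrm{Im}\,z$, and the first term of (7) is $\langle c,0|R|c,0\rangle$.

*Step 1: separating the modes.* Modes above $\Lambda$ decouple. Call particles with $K<k\le\Lambda$ *hard*. Call the other particles, and all holes, *soft*.

Write $L=L_K+V_K$. The operator $L_K$ is $H_K(\mathbf P)$ plus the free energies of the soft excitations, where $\mathbf P$ is $\mathbf p$ minus the soft particle momenta plus the hole momenta. The remainder is

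$$
V_K=\int_{\rm hard}(E_k-\epsilon_k)\gamma_{\mathbf k}^\dagger\gamma_{\mathbf k}+g(\sigma_+B_K+\text{h.c.}),\qquad B_K=B-\int_{\rm hard}\gamma_{\mathbf k}.
$$

We use the elementary bounds

$$0\le E_k-\epsilon_k\le\mu,\qquad \int_{\mathbf k} v_k^2=O(\mu^{3/2})=o(n_{\rm ex}),\qquad f_k\le u_k^2f_k\le f_k^0 .$$

The last one follows from $u_k^2/E_k\le(\epsilon_k+\mu)/E_k^2\le1/\epsilon_k$ and the fact that $x/(e^x-1)$ decreases. Also $f_k/f_k^0\to1$ at fixed $k/\sqrt T$. Dominated convergence then gives

$$
B_K=\int_{k\le K}\sqrt{1+f_k^0}\,\gamma_{\mathbf k}+\int_{q\le Q}\sqrt{f_q^0}\,\tilde\gamma_{\mathbf q}^\dagger+B_{\rm rest}. \tag{S5}
$$

The form factors of $B_{\rm rest}$ have $L^2$ norm at most $[t_\kappa+o(1)]\sqrt{n_{\rm ex}}$. The constant $t_\kappa$ comes from the tail of $\rho$ beyond $Q$, and it tends to zero as $\kappa\to\infty$. If $N_{\rm tot}$ counts all excitations and $N$ the hard ones, it follows that

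$$
\|V_K\Phi\|\le\mu\|N\Phi\|+C_\kappa\Delta\,\|(N_{\rm tot}+1)^{1/2}\Phi\|. \tag{S6}
$$

For vectors whose hard part is $\psi_{\mathbf P}$, the first term is $O(\mu\lambda)\|\Phi\|=o(\Delta)\|\Phi\|$ by (S1).

*Step 2: vectors that do not contribute.* Call a family of vectors $Y$ *negligible* if $\|RY\|\to0$. Since $RX=zR-1$ is bounded, $X\Phi$ is negligible whenever $\|\Phi\|\to0$. Below, $S$ is a soft state of bounded norm with at most two excitations, with particle momenta at most $K$ and hole momenta at most $Q$.

(a) *The vector $|+\rangle\otimes S$ is negligible.* We have $\sigma_-|c\rangle=0$, the state $S$ has no hard particles, and $E\to\omega_0$. Therefore

$$
(L-E)\,|c\rangle\otimes S=(h(0)-\omega_0)|c\rangle\otimes S+o(1)=d_0\,|+\rangle\otimes S+o(1),
$$

where $d_0=\sqrt{(1-Z)(\nu^2+4)}$ is bounded away from zero. Take $\Phi=(\Delta/d_0)|c\rangle\otimes S$.

(b) *Suppose $S$ contains one particle, or one particle and one hole, or two holes. Suppose also that its wave function, after unitary rescaling of momenta by $\sqrt T$, is dominated by a fixed $L^2$ function. Then $|-\rangle\otimes S$ is negligible.*

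For given soft momenta we have $P\le2K$. Set

$$
W=\xi_{\mathbf P}-\xi_{\mathbf p}+\sum_{\rm particles}E_k-\sum_{\rm holes}E_q .
$$

In the rescaled momenta, $W/T$ converges uniformly to a quadratic polynomial. If a particle is present, its $k^2$ coefficient is $1/2m^*+1/2>0$. For two holes the polynomial contains $\mathbf q\cdot\mathbf q'/m^*$. In each case it is not identically zero, so its zero set has measure zero. Hence

$$
\lim_{\eta\to0}\ \limsup\ \|1_{|W|\le\eta T}\,S\|=0. \tag{S7}
$$

Fix $\eta>0$ and apply the lemma with the larger cutoff $K'=2K/c_0$, which covers all $P\le2K$. Let $\Phi$ have soft wave function $(\Delta/W)1_{|W|>\eta T}S$ and hard part $\psi_{\mathbf P}$, taken with cutoff $K'$. Then $\|\Phi\|\le\lambda\|S\|/\eta\to0$. By (S1) and (S6) with $K'$,

$$
X\Phi=|-\rangle\otimes1_{|W|>\eta T}S+o(1).
$$

Together with (S7), this proves (b).

*Step 3: solving the resolvent equation.* Take

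$$
\Psi=\psi_{\mathbf p}\otimes|0\rangle+\int_{q\le Q}\varphi_{\mathbf q}\,\psi_{\mathbf p+\mathbf q}\otimes\tilde\gamma_{\mathbf q}^\dagger|0\rangle,\qquad \varphi_{\mathbf q}=-\frac{\sqrt{\rho_q}}{z-e_{\mathbf q}} .
$$

The lemma applies because $|\mathbf p+\mathbf q|\le c_0K$. The norm of $\Psi$ is bounded because $|\varphi_{\mathbf q}|\le\sqrt{\rho_q}/\mathrm{Im}\,z$. With $S_1=\int_{q\le Q}\sqrt{\rho_q}\,\tilde\gamma_{\mathbf q}^\dagger|0\rangle$, Eq. (S1) gives

$$
\Big(z-\frac{L_K-E}\Delta\Big)\Psi=|-\rangle\otimes\big(z|0\rangle-S_1\big)+o(1). \tag{S8}
$$

In $V_K\Psi/\Delta$, the bounds (S1) and (S6) allow us to replace each $\psi_{\mathbf P}$ by $|-,0\rangle$, with error $o(1)$. We then insert (S5), and use $\langle-|\sigma_\pm|-\rangle=-\sqrt{Z(1-Z)}$ and the definition (5) of $\Delta$. Four kinds of term arise:

- The term $B_{\rm rest}$ contributes at most $Ct_\kappa+o(1)$ in norm.
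- Components along $|+\rangle$ are negligible by (a).
- Components along $|-\rangle$ with a particle, or with two holes, are negligible by (b).
- The remaining terms create the first hole or annihilate it.

Thus

$$
\frac{V_K\Psi}\Delta=|-\rangle\otimes\big(\Sigma_Q|0\rangle-S_1\big)+\text{negligible}+O(t_\kappa)+o(1),\qquad \Sigma_Q=\int_{q\le Q}\frac{\rho_q}{z-e_{\mathbf q}}. \tag{S9}
$$

Subtracting (S9) from (S8) cancels $S_1$. Applying $R$ gives

$$
\Psi=(z-\Sigma_Q)\,R|-,0\rangle+O(t_\kappa)+o(1).
$$

Now $\langle c,0|\Psi\rangle=\sqrt Z+o(1)$ and $|z-\Sigma_Q|\ge\mathrm{Im}\,z$. By (a), $R|c,0\rangle=\sqrt Z\,R|-,0\rangle+o(1)$. Therefore

$$
\langle c,0|R|c,0\rangle=\frac Z{z-\Sigma_Q}+O(t_\kappa)+o(1).
$$

The difference between $\Sigma_Q$ and the full integral in (7) is at most $\int_{q>Q}\rho_q/\mathrm{Im}\,z$, which also vanishes as $\kappa\to\infty$. Taking the limit (6), and then $\kappa\to\infty$, proves the theorem. ∎

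### S3. Proof of the proposition

Set $T=m_B=1$, so that $n_0$ and $\Lambda$ are fixed and $g\to0$. Then $\nu_\Lambda-\nu=O(g^2)$. Put $X=L/\Omega$ and $R=(z-X)^{-1}$. For any bounded spinor $\chi$,

$$
X\,\chi\otimes|0\rangle=\frac{h(0)}\Omega\chi\otimes|0\rangle+\frac1{\sqrt{n_0}}\int_{k\le\Lambda}\Big[\sqrt{f_k^0}\,\sigma_+\chi\otimes\tilde\gamma_{\mathbf k}^\dagger+\sqrt{1+f_k^0}\,\sigma_-\chi\otimes\gamma_{\mathbf k}^\dagger\Big]|0\rangle+o(1).
$$

Up to $o(1)$, the operator $L$ acts on molecule–hole states as multiplication by $W=k^2/2M-\epsilon_k$. On atom–particle states it acts as multiplication by $W=k^2/2m_r$. Since $M>m_B$, neither function vanishes for $k\neq0$.

For either term $Y$ of the integral, the vector $\Phi=(\Omega/W)1_{|W|>\eta}Y$ tends to zero and satisfies $X\Phi=1_{|W|>\eta}Y+o(1)$. Letting $\eta\to0$ shows that $RY\to0$, as in Step 2 of Sec. S2. Hence

$$R\,[z-h(0)/\Omega]\chi\otimes|0\rangle=\chi\otimes|0\rangle+o(1).$$

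Choosing $\chi=[z-h(0)/\Omega]^{-1}|c\rangle$ proves the claim. ∎
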